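\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}

\newcommand{\Av}{\operatorname{Av}}
\newcommand{\T}{\mathcal T}
\newcommand{\Lo}{\mathsf L}
\newcommand{\Mi}{\mathsf M}
\newcommand{\Up}{\mathsf U}
\newcommand{\bmu}{\boldsymbol\mu}
\newcommand{\bnu}{\boldsymbol\nu}
\newcommand{\EE}{\mathbb E}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[A constant-factor gap for layered patterns]{A constant-factor gap for Stanley--Wilf limits of layered patterns}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Write $L(q)$ for the Stanley--Wilf limit of $q$, and let $\beta_d$ be
the layered pattern with layer sizes $1,d,1$. B\'ona recently showed
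that $L(\beta_d)$ exceeds the monotone value $(d+1)^2$, by a margin
smaller than $1$. We show that the true margin is quadratic in $d$.
We have $L(\beta_d)>1.84\,d^2$ for all large $d$, and
$\sqrt{L(\beta_d)}\ge d+1+(d-1)/30$ for all $d\ge2$.
We also obtain $L(14325)>18.14$. For every layered pattern $q$ of
length $n$, we determine $\sqrt{L(q)}-(n-1)$ up to an absolute
constant factor. It lies between $e(q)/60$ and the known upper bound
$e(q)$, where $e(q)$ counts the descents of $q$ outside its first and
last layers.
\end{abstract}

\maketitle

\section{Introduction}

A permutation avoids a pattern $q$ if none of its subsequences is order
isomorphic to $q$. Write $a_n(q)$ for the number of such permutations
of length $n$. By \cite{Arratia,MT}, the Stanley--Wilf limit
\[
 L(q)=\lim_{n\to\infty}a_n(q)^{1/n}
\]
exists and is finite. In the direct sum $\sigma\oplus\tau$, a copy of
$\tau$ lies above and to the right of a copy of $\sigma$. In the skew
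sum $\sigma\ominus\tau$, it lies below and to the right. A pattern is
\emph{skew indecomposable} if it is not a skew sum of two nonempty
permutations. Put $\iota_d=12\cdots d$ and $\delta_d=d\cdots21$.
A \emph{layered} pattern has the form
$q=\delta_{\ell_1}\oplus\cdots\oplus\delta_{\ell_m}$. We call the
layers other than the first and the last \emph{internal}, and we set
\[
 e(q)=\sum_{1<i<m}(\ell_i-1).
\]

For a layered pattern of length $n$, it is known that
\begin{equation}\label{eq:known}
 n-1\le\sqrt{L(q)}\le n-1+e(q).
\end{equation}
The lower bound is due to B\'ona \cite{Bona05}. The upper bound, usually
written as $L(q)\le(2n-\ell_1-\ell_m-m+1)^2$ for $m\ge2$, is due to
Claesson, Jel\'inek, and Steingr\'imsson \cite{CJS}.

The basic patterns for which the two bounds differ are
\[
 \beta_d=1\oplus\delta_d\oplus1\qquad(d\ge2),
\]
where \eqref{eq:known} reads $(d+1)^2\le L(\beta_d)\le4d^2$.
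B\'ona \cite{Bona26} recently proved that $L(\beta_d)\ge\gamma_d$, where
$\gamma_d>1$ solves $\gamma_d^d(\gamma_d-1)=(d+1)^{2(d+1)}$. This number
lies strictly between $(d+1)^2$ and $(d+1)^2+1$. It therefore leaves
open whether $L(\beta_d)$ is asymptotic to the monotone value. Our main
result shows that it is not.

\begin{theorem}\label{thm:main}
We have
\begin{equation}\label{eq:asymptotic}
 \liminf_{d\to\infty}\frac{L(\beta_d)}{d^2}
 \ge\left(\frac85\right)^{25/8}2^{-63/80}\exp\left(-\frac5{16}\right)
 =1.841\ldots.
\end{equation}
Moreover, for every $d\ge2$,
\begin{equation}\label{eq:uniform}
 L(\beta_d)\ge1.46\,(d-1)^2
 \qquad\text{and}\qquad
 \sqrt{L(\beta_d)}\ge d+1+\frac{d-1}{30}.
\end{equation}
\end{theorem}

The second bound in \eqref{eq:uniform} improves on $\gamma_d$ for every
$d\ge3$. For $d=3$, where $\gamma_3=16.2559\ldots$, the proof gives more.

\begin{corollary}\label{cor:14325}
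We have $L(14325)\ge4.26^2>18.14$.
\end{corollary}

For $\beta_2=1324$, stronger bounds than ours are known. Bevan,
Brignall, Elvey Price, and Pantone \cite{BBEP} proved
$10.271\le L(1324)\le13.5$, and the preprints \cite{Norton,Brignall}
narrow this to $10.412\le L(1324)\le13.168$.

Theorem~\ref{thm:main} also shows that the term $e(q)$ in
\eqref{eq:known} has the correct order for every layered pattern.

\begin{theorem}\label{thm:layered}
Every layered pattern $q$ of length $n$ satisfies
\[
 n-1+\frac{e(q)}{60}\le\sqrt{L(q)}\le n-1+e(q).
\]
\end{theorem}

In particular, $L(q)=(n-1)^2$ if and only if $e(q)=0$. That qualitative
statement can already be deduced from \cite[Corollary~6.2]{Bona26} and
\cite{BWX}; the linear gap is new. We do not determine the limit of
$L(\beta_d)/d^2$, or prove that it exists. All its limit points lie
between $1.841$ and $4$.

Two standard equalities will be needed. For every permutation $\rho$,
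\begin{equation}\label{eq:BWX}
 L(\delta_a\oplus\rho)=L(\iota_a\oplus\rho),
 \qquad L(\iota_a)=(a-1)^2.
\end{equation}
The first is due to Backelin, West, and Xin \cite{BWX}, and the second
to Regev \cite{Regev}.

Our construction descends from the staircases of
\cite{APV,BBEP,Bona26}. The idea of alternating large cells with skew
sums of small components appears in \cite{Bevan,BBEP} for $1324$, and
in \cite{Bona26} for $\beta_d$. We surround the large cells by such sums
on both sides, and we let each component have on the order of $d^2$
entries. The Robinson--Schensted correspondence then separates the
constraints on positions from the constraints on values.

Sections~\ref{sec:band} and~\ref{sec:count} describe the construction
and reduce its enumeration to a matrix norm. Section~\ref{sec:long}
estimates this norm for large $d$. Section~\ref{sec:short} treats small
$d$ and completes the proof of Theorem~\ref{thm:main}.
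Section~\ref{sec:layered} proves Theorem~\ref{thm:layered}.
Throughout, $d\ge2$ and $k=d-1$.

\section{A decreasing band}\label{sec:band}

Fix an integer $H\ge2$. Index the columns of a grid by integers from
left to right, and its rows by integers from bottom to top. A
\emph{line} is a row or a column. Call the cell $(x,y)$
\begin{itemize}
\item \emph{lower} if $x+y=0$;
\item \emph{upper} if $x+y=2H-1$;
\item \emph{middle} if $0<x+y<2H-1$ and $2H$ divides $x-y$.
\end{itemize}
All other cells will be empty; see Figure~\ref{fig:band}. The middle
cells are $(i+jH,\,i-jH)$ with $1\le i\le H-1$ and $j\in\mathbb Z$.
So a line has no middle cell if its index is divisible by $H$, and
exactly one otherwise.

\begin{figure}[ht]
\centering
\setlength{\arraycolsep}{7pt}
\[
\begin{array}{ccccc}
 \Up & & & &\\
 \cdot & \Up & & &\\
 \cdot & \Mi & \Up & &\\
 \Mi & \cdot & \cdot & \Up &\\
 \cdot & \cdot & \cdot & \cdot & \Up\\
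 \Lo & \cdot & \cdot & \cdot & \Mi\\
 & \Lo & \cdot & \Mi & \cdot\\
 & & \Lo & \cdot & \cdot\\
 & & & \Lo & \cdot\\
 & & & & \Lo
\end{array}
\]
\caption{Columns $1$ to $5$ of the band for $H=3$. Dots mark empty cells.}
\label{fig:band}
\end{figure}

A \emph{strip} is a permutation whose values are cut into three
intervals, possibly empty, called its lower, middle, and upper parts.
A strip is \emph{admissible} if
\begin{enumerate}
\item[(A1)] its middle part avoids $\delta_d$;
\item[(A2)] its lower and middle parts together avoid $1\oplus\delta_d$;
\item[(A3)] its middle and upper parts together avoid $\delta_d\oplus1$;
\item[(A4)] the whole strip avoids $\beta_d$.
\end{enumerate}
In a permutation gridded in the band, each column is a strip. We regard
each row as a strip by taking its inverse. The four patterns above are
their own inverses.

\begin{lemma}\label{lem:band}
If every line of a permutation gridded in the band is admissible, then
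the permutation avoids $\beta_d$.
\end{lemma}

\begin{proof}
Suppose that $z,D,z'$ is an occurrence, where $D$ is a copy of
$\delta_d$. Let $z$ lie in cell $(x_0,y_0)$ and $z'$ in cell $(x_1,y_1)$.
Then $D$ lies in the box $[x_0,x_1]\times[y_0,y_1]$. Since $x_0+y_0\ge0$
and $x_1+y_1\le2H-1$, the only possible lower cell in the box is
$(x_0,y_0)$, and the only possible upper cell is $(x_1,y_1)$.

The quantity $x-y$ varies by at most $2H-1$ on the box. All middle cells
in the box therefore lie on one increasing diagonal, and $D$ meets at
most one of them. Since $D$ decreases, any two of these lower, middle,
and upper cells that meet $D$ must share a line.

If $D$ meets neither a lower nor an upper cell, it violates (A1).
Suppose that it meets a lower cell but no upper cell. That lower cell
contains $z$, so $z,D$ lies in the lower and middle parts of one line,
contrary to (A2). Symmetrically, (A3) excludes the case in which $D$
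meets an upper cell but no lower cell. If $D$ meets both, then the whole
box lies in one line, contrary to (A4).
\end{proof}

\section{Counting with tableaux}\label{sec:count}

We use the following facts from \cite[Chapters~3 and~4]{Sagan}. The
Robinson--Schensted correspondence encodes a permutation by an insertion
tableau and a recording tableau of the same shape, and inversion
exchanges them. For a word over $[m]=\{1,\ldots,m\}$, the insertion
tableau is semistandard, and the recording tableau is that of the
standardized word. In both cases, the number of rows is the length of a
longest strictly decreasing subsequence. Two permutations have the same
recording tableau if and only if they are connected by \emph{dual Knuth
moves}. Such a move exchanges the values $i$ and $i+1$ when $i-1$ or
$i+2$ stands between them.

We write $f^\lambda$ for the number of standard tableaux of shape
$\lambda$, and $s_\lambda$ for the Schur function. Thus $s_\lambda(1^m)$
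counts semistandard tableaux with entries in $[m]$.

\begin{lemma}\label{lem:knuth}
Rearrange an interval of values of a permutation, without changing the
recording tableau of the pattern that they form. Then, on every interval
of positions, the length of a longest decreasing subsequence is unchanged.
\end{lemma}

\begin{proof}
It suffices to consider one dual Knuth move on three consecutive values.
If the interval of positions contains both exchanged values, it contains
the third value too, and its pattern changes by a dual Knuth move.
Otherwise its pattern does not change.
\end{proof}

A \emph{type} is a finite sequence $\bmu$ of possibly empty partitions,
and $\bmu^*$ denotes the reversed sequence. A \emph{code} of type $\bmu$
is a sequence of standard tableaux with these shapes. A \emph{template}
of length $n$ consists of a position word in $\{\Lo,\Mi,\Up\}^n$, a lower
code, a middle standard tableau with at most $k$ rows, and an upper code.
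The last three items must have total sizes equal to the numbers of
letters $\Lo$, $\Mi$, and $\Up$.

A strip \emph{realizes} the template if three conditions hold. The
position word lists the parts to which its entries belong, from left to
right. The middle part has the given recording tableau. The lower and
upper parts are skew sums of permutations whose recording tableaux are
listed by the two codes. Every realization satisfies (A1).

For a finite set $\T$ of templates of length $n$, let $W_\eta(\bmu,\bnu)$
count those with lower type $\bmu$, middle shape $\eta$, and upper type
$\bnu$. Call $\T$ \emph{good} if
\begin{enumerate}
\item[(T1)] every realization of a template in $\T$ is admissible;
\item[(T2)] no strip realizes two templates in $\T$;
\item[(T3)] $W_\eta(\bmu,\bnu)=W_\eta(\bmu^*,\bnu^*)$ for all
$\eta,\bmu,\bnu$.
\end{enumerate}
The \emph{matrix of $\T$} is
\[
 W(\bmu,\bnu)=\sum_\eta s_\eta(1^k)\,W_\eta(\bmu,\bnu).
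\]
It counts \emph{lettered templates}, in which the middle tableau is
replaced by a word over $[k]$ with that recording tableau.

If we also record how often each letter is used, the generating
polynomial of the lettered templates of types $\bmu,\bnu$ is
$\sum_\eta W_\eta(\bmu,\bnu)s_\eta(x_1,\ldots,x_k)$. These Schur
polynomials are linearly independent. Hence (T3) holds whenever some
bijection on lettered templates reverses both types and preserves the
multiplicity of each letter.

\begin{proposition}\label{prop:norm}
For each $n$ in an infinite set, let $\T_n$ be a good set of templates of
length $n$, with matrix $W^{(n)}$. Then
\[
 \sqrt{L(\beta_d)}\ge\limsup_{n\to\infty}\|W^{(n)}\|^{1/n},
\]
where $\|\cdot\|$ is the Euclidean operator norm.
\end{proposition}

\begin{proof}
There are at most $(n+1)^k$ middle shapes $\eta$, and each has
$s_\eta(1^k)\le(n+1)^{k^2}$. We may therefore choose $\eta$ so that
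$V=W^{(n)}_\eta$ satisfies
\begin{equation}\label{eq:pigeon}
 \|V\|\ge(n+1)^{-k^2-k}\|W^{(n)}\|.
\end{equation}

Fix $H\ge2$ and $R\ge1$, and put $x_{r,i}=rH-i(2H-1)$. Note that
$x_{r,i}\equiv i\pmod H$. For $1\le r\le R$ and $1\le i\le H-1$, call
column $x_{r,i}$ and row $-x_{r,i}$ \emph{active}. Write
\[
 \Lo_{r,i}=(x_{r,i},-x_{r,i}),
 \qquad
 \Up_{r,i}=(x_{r,i},-x_{r,i+1}).
\]
The active column $x_{r,i}$ contains $\Lo_{r,i}$, $\Up_{r,i}$, and one
middle cell. The active row $-x_{r,i}$ contains $\Lo_{r,i}$,
$\Up_{r,i-1}$, and one middle cell. We fill only cells lying in an active
line. An inactive line then has at most one filled cell. This is its
upper cell if its index is divisible by $H$, and its middle cell otherwise.

Choose types $\bmu_{r,i}$ for $1\le i\le H-1$ and $\bnu_{r,i}$ for
$0\le i\le H-1$. For column $x_{r,i}$, choose a template counted by
$W^{(n)}_\eta(\bmu_{r,i},\bnu_{r,i})$. For row $-x_{r,i}$, choose one
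counted by $W^{(n)}_\eta(\bmu_{r,i}^*,\bnu_{r,i-1}^*)$.

These choices define a gridded permutation. Indeed, the inverse of
$\sigma_1\ominus\cdots\ominus\sigma_t$ is
$\sigma_t^{-1}\ominus\cdots\ominus\sigma_1^{-1}$. So for each filled cell,
its column supplies the recording tableaux, and its row supplies
insertion tableaux of the same shapes. If one of these two lines is
inactive, we supply the missing tableaux by a fixed rule. The position
words tell us how to interleave the cells within each line.

Every active line realizes its template and is admissible by (T1). The
content of an inactive line is, up to inversion, one part of an admissible
strip, so it is admissible too. By Lemma~\ref{lem:band}, the permutation
avoids $\beta_d$. By (T2), different choices give different gridded
permutations.

By (T3), the number of choices for each $r$ is the sum of the entries of
$(V^{\mathsf T}V)^{H-1}$. This sum is at least the trace, and hence at
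least $\|V\|^{2(H-1)}$.

All filled cells lie in columns $x$ with $-2H^2<x\le RH$, and each column
has at most $n$ entries. Our permutations thus have length at most $Kn$,
where $K=RH+2H^2$. For fixed $H$ and $R$, the number of griddings of such
a permutation is at most a polynomial in $n$. Consequently,
\[
 \|V\|^{2R(H-1)}\le n^{O(1)}\sum_{j\le Kn}a_j(\beta_d).
\]
Take $n$th roots and use \eqref{eq:pigeon} to get
\[
 \Bigl(\limsup_{n\to\infty}\|W^{(n)}\|^{1/n}\Bigr)^{2R(H-1)}
 \le L(\beta_d)^{RH+2H^2}.
\]
Now let $R\to\infty$, and then let $H\to\infty$.
\end{proof}

\section{Long layers}\label{sec:long}

Let $w(m,N)$ be the number of words in $[m]^N$ with no strictly
decreasing subsequence of length $d$. We first bound $L(\beta_d)$ in
terms of these numbers.

\begin{proposition}\label{prop:words}
For integers $m>k$ and $N\ge1$, and for $0<p<1$,
\begin{equation}\label{eq:words}
 L(\beta_d)^N\ge
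 w(m,N)^2\,p^{N(m-k)/m}\,(1-p)^{\lceil(m-k)^2/2\rceil}.
\end{equation}
\end{proposition}

\begin{proof}
For $M\ge1$, divide $MN$ positions into $M$ consecutive \emph{blocks} of
length $N$. Consider templates whose lower and upper codes have $M$ terms,
the $i$th terms describing the lower and upper entries in block $i$. Let
$\T_{MN}$ consist of those for which every block of a realization avoids
$\delta_d$. By Lemma~\ref{lem:knuth}, this condition does not depend on
the realization.

We check that $\T_{MN}$ is good. Suppose that a realization contains a
copy $z,D$ of $1\oplus\delta_d$ in which $D$ has a lower entry. Then the
last entry $v$ of $D$ is lower. The entry $z$ is below and to the left of
$v$, so it belongs to the same lower summand, and hence to the same block.
All of $D$ then lies in that block, which is impossible. Symmetrically,
there is no copy $D,z'$ of $\delta_d\oplus1$ in which $D$ has an upper
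entry. Together with (A1), these two facts give (A2)--(A4).

The blocks are fixed in advance, so (T2) holds. A lettered template of
length $MN$ is just a concatenation of $M$ lettered templates of length
$N$. Reversing their order proves (T3). It also follows that $W^{(MN)}$
is the $M$th tensor power of $W=W^{(N)}$. Proposition~\ref{prop:norm}
now gives
\begin{equation}\label{eq:one-block}
 L(\beta_d)^N\ge\|W\|^2.
\end{equation}

Put $a=\lfloor(m-k)/2\rfloor$ and $b=\lceil(m-k)/2\rceil$. Define vectors
indexed by partitions by
\[
 \phi(\mu)=s_\mu(1^a)p^{|\mu|/2},
 \qquad
 \psi(\nu)=s_\nu(1^b)p^{|\nu|/2}.
\]
The Cauchy identity gives $\|\phi\|^2=(1-p)^{-a^2}$ and
$\|\psi\|^2=(1-p)^{-b^2}$.

Split $[m]$ into $a$ lower letters, $k$ middle letters, and $b$ upper
letters, in increasing order. Apply the Robinson--Schensted correspondence
to the lower and upper subwords of a word counted by $w(m,N)$. This encodes
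the word bijectively by a lettered template of length $N$ and two
semistandard tableaux of the matching shapes. Therefore
$\phi^{\mathsf T}W\psi$ is the sum of $p^{t/2}$ over these words, where $t$
counts the lower and upper letters in the word.

The generating polynomial of the words is
$\sum f^\lambda s_\lambda(x_1,\ldots,x_m)$, summed over partitions of $N$
with at most $k$ rows. It is symmetric, so the average of $t$ is
$N(m-k)/m$. By convexity,
\[
 \|\phi\|\,\|W\|\,\|\psi\|\ge\phi^{\mathsf T}W\psi
 \ge w(m,N)\,p^{N(m-k)/(2m)}.
\]
Since $a^2+b^2=\lceil(m-k)^2/2\rceil$, the result follows from
\eqref{eq:one-block}.
\end{proof}

To estimate $w(m,N)$, take an infinite word with independent uniform
letters from $[k]$. The shape of its first $n$ letters equals $\lambda$
with probability $f^\lambda s_\lambda(1^k)/k^n$. Let $c_n$ be the content
(column minus row) of the box added by letter $n+1$. The hook-content
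formula
\[
 s_\lambda(1^m)=\frac{f^\lambda}{|\lambda|!}
 \prod_{\square\in\lambda}(m+c(\square))
\]
shows that $w(m,N)=k^N\,\EE\prod_{n<N}(m+c_n)/(k+c_n)$. Jensen's inequality
gives
\begin{equation}\label{eq:jensen}
 \log\frac{w(m,N)}{k^N}\ge\sum_{n=0}^{N-1}\EE\log\frac{m+c_n}{k+c_n}.
\end{equation}

For a partition $\lambda$ of $n$, Kerov's \emph{transition measure}
$\mathfrak m_\lambda$ puts mass $f^{\lambda+\square}/((n+1)f^\lambda)$ at
the content of each addable box $\square$. It is a probability measure with
mean $0$ and second moment $n$ \cite{Kerov}. Given the shape $\lambda$, the
next letter adds $\square$ with probability
$s_{\lambda+\square}(1^k)/(k\,s_\lambda(1^k))$. By the hook-content formula,
the conditional law of $c_n$ is therefore
\begin{equation}\label{eq:bias}
 (1+c/k)\,\mathfrak m_\lambda(dc).
\end{equation}
In particular, $\EE c_n=n/k$.

\begin{lemma}\label{lem:explicit}
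For every $d\ge2$, we have $L(\beta_d)\ge1.46\,k^2$.
\end{lemma}

\begin{proof}
Take $m=2k$ and $N=2k^2$. The function $\log((2k+c)/(k+c))$ is convex and
decreasing for $c>-k$. Thus the right side of \eqref{eq:jensen} is at least
\[
 \sum_{n=0}^{N-1}\log\frac{2k^2+n}{k^2+n}
 \ge k^2\int_0^2\log\frac{2+\tau}{1+\tau}\,d\tau=k^2\log\frac{64}{27}.
\]
With $p=2/3$, inequality \eqref{eq:words} yields
\[
 \frac{L(\beta_d)}{k^2}\ge\frac{64}{27}\left(\frac23\right)^{1/2}
 3^{-1/4-1/(4k^2)}>1.47\cdot3^{-1/(4k^2)}.
\]
This exceeds $1.46$ for $k\ge7$. For $k\le6$, the bound
$L(\beta_d)\ge(k+2)^2$ from \eqref{eq:known} suffices.
\end{proof}

For the asymptotic bound, we use a theorem of Biane
\cite[Theorem~3 and its proof]{Biane}. Suppose that $k\to\infty$ and
$n/k^2\to\tau>0$, and let $\lambda$ be the shape of a uniform word in
$[k]^n$. Then the image of $\mathfrak m_\lambda$ under $c\mapsto1+c/k$
converges weakly, in probability, to the Marchenko--Pastur law with mean $1$
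and variance $\tau$. Apart from a possible atom at $0$, this law has density
\[
 \frac{\sqrt{4\tau-(y-1-\tau)^2}}{2\pi\tau y}
 \qquad\bigl(|y-1-\tau|\le2\sqrt\tau\bigr).
\]
Multiplying it by $y$, as in \eqref{eq:bias}, gives the semicircle law with
mean $1+\tau$ and variance $\tau$.

\begin{proof}[Proof of \eqref{eq:asymptotic}]
Take $m=\lfloor5k/2\rfloor$, $N=2k^2$, and $p=1/2$. Let $S_\tau$ be a
centered semicircular random variable of variance $\tau$. For $g\ge1$, put
$F(g,\tau)=\EE\log(g+\tau+S_\tau)$.

By \eqref{eq:bias}, the $n$th term of \eqref{eq:jensen} is the expected
integral of $y\log(1+(m/k-1)/y)$ against the rescaled transition measure.
These functions are bounded and continuous on $[0,\infty)$, and they converge
uniformly as $k\to\infty$. Biane's theorem shows that the term tends to
$F(5/2,\tau)-F(1,\tau)$ when $n/k^2\to\tau>0$. All terms are nonnegative, so
Fatou's lemma and \eqref{eq:words} give
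\begin{equation}\label{eq:liminf}
 \liminf_{k\to\infty}\log\frac{L(\beta_d)}{k^2}
 \ge\int_0^2\bigl(F(\tfrac52,\tau)-F(1,\tau)\bigr)\,d\tau
 -\left(\frac35+\frac9{16}\right)\log2.
\end{equation}

Let $r$ be the larger root of $r+\tau/r=g+\tau$. Then
\[
 g+\tau+2\sqrt\tau\cos\theta=r\,\bigl|1+\sqrt\tau\,e^{i\theta}/r\bigr|^2.
\]
Expand the logarithm in a Fourier series and integrate against
$(1-\cos2\theta)/\pi$ on $[0,\pi]$. This gives
\[
 F(g,\tau)=\log r+\frac{\tau}{2r^2}.
\]
For $g=1$, we have $r=\max(1,\tau)$, so
\[
 \int_0^2F(1,\tau)\,d\tau=\frac52\log2-\frac34.
\]
For $g=5/2$, we have $\tau=r(r-5/2)/(r-1)$, and $r$ runs from $5/2$ to $4$.
Integration by parts gives
\begin{align*}
 \int_0^2F(\tfrac52,\tau)\,d\tau
 &=2\log4+\frac1{16}
  +\int_{5/2}^4\left(\frac{(r-5/2)^2}{2r(r-1)^2}-\frac{r-5/2}{r-1}\right)dr\\
 &=\frac{23}8\log2+\frac{25}8\log\frac85-\frac{17}{16}.
\end{align*}
The right side of \eqref{eq:liminf} is therefore
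\[
 \frac{25}8\log\frac85-\frac{63}{80}\log2-\frac5{16}=0.6104\ldots,
\]
which proves \eqref{eq:asymptotic}.
\end{proof}

\section{Short layers and the pattern 14325}\label{sec:short}

For small $d$, we use blocks of variable length. The lower parts will be
decreasing and the upper parts will be skew sums of increasing runs. Such
runs also occur in \cite{Bona26}, where they are intervals of the whole
permutation. Here other entries may separate them in both position and value.

For $u>0$, put $\omega_0=1$ and
\[
 \omega_m=\sum_{i=1}^k\binom{i+m-2}{m-1}(u+1)^{-(i+m-1)}
 \qquad(m\ge1).
\]

\begin{proposition}\label{prop:short}
If $\sum_{m\ge0}\omega_m^2\ge u^2$, then $\sqrt{L(\beta_d)}\ge d+u$.
\end{proposition}

\begin{proof}
Consider templates of length $n$ whose lower type is a single one-column
partition, possibly empty, and whose upper type is a sequence of nonempty
one-row partitions. Delete the lower entries of a realization, and cut what
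remains after the last entry of each upper summand. We require that nothing
follow the last upper summand, so that the resulting \emph{blocks} cover all
middle and upper entries. Let $\T_n$ consist of the templates for which each
block, with its last entry removed, avoids $\delta_d$. By
Lemma~\ref{lem:knuth}, this does not depend on the realization.

Suppose that $D,z'$ is a copy of $\delta_d\oplus1$ in the middle and upper
parts. By (A1), the first entry of $D$ is upper, so $z'$ is in the same upper
summand. Then $D$ lies in one block and omits its last entry, a contradiction.
This proves (A3). Every lower entry is a left-to-right minimum of the strip,
so (A2) follows from (A1), and (A4) follows from (A3). The upper summands are
the skew components of the upper part, which proves (T2). Reversing the order
of the blocks, while keeping the lower positions fixed, proves (T3).

In a lettered template, write $k+1$ for each upper entry. A block becomes a
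word over $[k+1]$ that does not contain the subsequence $k+1,k,\ldots,1$,
followed by one more letter $k+1$. Let $B_m(x)$ count, by length, the blocks
with $m+1$ upper entries.

To find $B_m$, search greedily for the forbidden subsequence. Before the first
letter $k+1$, there are $k$ available letters. After it, the search passes
through $i$ stages for some $1\le i\le k$. In each stage we may freely use
$k+1$ and the $k-1$ letters of $[k]$ that are not being sought. The stage ends
with the letter sought or, in the last stage, with the final letter of the
block. Hence
\[
 \sum_{m\ge0}B_m(x)y^m
 =\frac{x}{1-kx}\left(1+y\sum_{i=1}^k
 \left(\frac{x}{1-(k-1)x-xy}\right)^i\right).
\]
At $x=1/(k+u)$, this gives $B_m(x)=\omega_m/u$.

Put $\xi=1/(d+u)$, so that $\xi/(1-\xi)=1/(k+u)$. The lower entries may be
inserted anywhere. Therefore, if $\bnu$ has rows of lengths
$m_1+1,\ldots,m_r+1$, then
\[
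 \sum_n\xi^n\sum_{\bmu}W^{(n)}(\bmu,\bnu)
 =\frac1{1-\xi}\prod_{i=1}^r\frac{\omega_{m_i}}u.
\]
Regard these numbers as a vector indexed by $\bnu$. Its squared norm is
\[
 \frac1{(1-\xi)^2}\sum_{r\ge0}\Bigl(u^{-2}\sum_{m\ge0}\omega_m^2\Bigr)^r
 =\infty.
\]
The matrix $W^{(n)}$ has at most $n+1$ rows, each of norm at most
$\|W^{(n)}\|$. By the triangle inequality,
$\sum_n(n+1)\xi^n\|W^{(n)}\|$ diverges. Thus
$\limsup\|W^{(n)}\|^{1/n}\ge d+u$, and Proposition~\ref{prop:norm} applies.
\end{proof}

\begin{proof}[Proof of \eqref{eq:uniform} and Corollary~\ref{cor:14325}]
The first bound in \eqref{eq:uniform} is Lemma~\ref{lem:explicit}. For
$k\ge12$, it also gives
\[
 \sqrt{L(\beta_d)}\ge\frac{6k}5\ge k+2+\frac k{30},
\]
which is the second bound.

For smaller $k$, we use the following table. It lists lower bounds for the
first few $\omega_m$, and the resulting lower bound for the sum of squares.
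\[
\begin{array}{c|c|cccc|c|c}
 k&u&\omega_1&\omega_2&\omega_3&\omega_4&\sum_{m\ge0}\omega_m^2&u^2\\ \hline
 1&1.13&0.469&0.220&0.103& &1.278&1.2769\\
 2&1.26&0.638&0.369&0.201&0.106&1.594&1.5876\\
 8&1.37&0.729&0.529&0.381& &1.956&1.8769
\end{array}
\]
For fixed $u$, each $\omega_m$ is nondecreasing in $k$. So
Proposition~\ref{prop:short} applies with $u=1.13$ for $k=1$, with $u=1.26$
for $2\le k\le7$, and with $u=1.37$ for $8\le k\le11$. In every case
$u\ge1+k/30$, as required. For $k=2$, we obtain $\sqrt{L(14325)}\ge4.26$.
\end{proof}

\section{Further layered patterns}\label{sec:layered}

For a nonempty pattern $q$, define its \emph{excess} by
\[
 E(q)=\sqrt{L(q)}-(|q|-1).
\]
By \eqref{eq:BWX}, we have $E(\iota_a)=E(\delta_a\oplus1)=0$.
Theorem~\ref{thm:main} gives $E(\beta_d)\ge(d-1)/30$. This also holds for
$d=1$, with $\beta_1=123$.

The next lemma extends B\'ona's bound \cite[Theorem~5.5]{Bona05}, which is the
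case $\sigma=1$. Its proof is the usual staircase argument; compare
\cite[Proposition~6]{APV}.

\begin{lemma}\label{lem:sum}
If $\sigma$ and $\rho$ are nonempty and $\rho$ is skew indecomposable, then
\[
 E(\sigma\oplus\rho)\ge E(\sigma\oplus1)+E(\rho).
\]
\end{lemma}

\begin{proof}
The case $\rho=1$ is trivial, so assume $|\rho|\ge2$. For $1\le i\le r$, put
$s$ entries avoiding $\sigma\oplus1$ in the lower cell $(i,-i)$, and $t$ entries
avoiding $\rho$ in the upper cell $(i,1-i)$. Interleave arbitrarily within each
line.

Suppose that the result contains $\sigma\oplus\rho$. The upper cells form a skew
sum of $\rho$-avoiders, so some entry $z$ of the copy of $\rho$ lies in a lower
cell. Everything below and to the left of $z$ lies in that same cell. The cell
therefore contains $\sigma\oplus1$, a contradiction.

The construction gives
$\bigl(a_s(\sigma\oplus1)a_t(\rho)\bigr)^r\binom{s+t}{s}^{2r-1}$ distinct
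permutations of length $r(s+t)$. Letting $r\to\infty$, we find
\[
 L(\sigma\oplus\rho)^{s+t}\ge a_s(\sigma\oplus1)\,a_t(\rho)\binom{s+t}{s}^2.
\]
Let $s,t\to\infty$ with $s/t\to\sqrt{L(\sigma\oplus1)/L(\rho)}$. Stirling's
formula yields
\[
 \sqrt{L(\sigma\oplus\rho)}\ge\sqrt{L(\sigma\oplus1)}+\sqrt{L(\rho)},
\]
which is the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:layered}]
Only the lower bound needs proof. By \eqref{eq:BWX} and reverse complementation,
we may replace the last layer of $q$ by singleton layers. This changes neither
$L(q)$ nor $e(q)$. Write $q=\delta_{\ell_1}\oplus\cdots\oplus\delta_{\ell_m}$
with $\ell_m=1$. For every $j$, the pattern
$q_j=\delta_{\ell_j}\oplus\cdots\oplus\delta_{\ell_m}$ ends with its maximum, so
it is skew indecomposable.

We claim that, if $I\subseteq\{2,\ldots,m-1\}$ contains no two consecutive
integers, then
\begin{equation}\label{eq:independent}
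 E(q)\ge\sum_{i\in I}E(\beta_{\ell_i}).
\end{equation}
We use induction on $m$, the case $m=1$ being trivial. If $2\notin I$, then
Lemma~\ref{lem:sum} gives
\[
 E(q)\ge E(\delta_{\ell_1}\oplus1)+E(q_2)=E(q_2),
\]
and every layer indexed by $I$ is internal in $q_2$. If $2\in I$, the lemma gives
\[
 E(q)\ge E(\delta_{\ell_1}\oplus\delta_{\ell_2}\oplus1)+E(q_3).
\]
By \eqref{eq:BWX}, the first term equals $E(\iota_{\ell_1-1}\oplus\beta_{\ell_2})$.
This is at least $E(\beta_{\ell_2})$, again by the lemma if $\ell_1>1$. Since
$3\notin I$, the remaining layers indexed by $I$ are internal in $q_3$. In both
cases, induction proves \eqref{eq:independent}.

Apply \eqref{eq:independent} to the even internal indices and to the odd ones,
and take the average. We obtain
\[
 E(q)\ge\frac12\sum_{1<i<m}E(\beta_{\ell_i})\ge\frac{e(q)}{60}.\qedhere
\]
\end{proof}

Finally, we return to the inequality $\sqrt{L(1\oplus q)}>1+\sqrt{L(q)}$, proved
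in \cite{Bona26} for skew indecomposable $q$ not starting with $1$. The margin
obtained there tends to $0$ as $L(q)$ grows. For the following patterns, which
need not be layered, the true margin is at least linear in the size of the first
layer.

\begin{corollary}\label{cor:extension}
Let $\rho$ be any pattern starting with $1$, and let $q=\delta_d\oplus\rho$. Then
\[
 \sqrt{L(1\oplus q)}\ge1+\sqrt{L(q)}+\frac{d-1}{30}.
\]
For all sufficiently large $d$, independently of $\rho$, the last term can be
replaced by $0.35\,d$.
\end{corollary}

\begin{proof}
If a pattern starts with $1$, then prepending a new minimum increases $\sqrt L$ by
exactly $1$ \cite[Theorem~5.4]{Bona05}. With \eqref{eq:BWX}, this gives
$\sqrt{L(q)}=d+\sqrt{L(\rho)}$. Since $\rho$ is skew indecomposable,
Lemma~\ref{lem:sum} gives
\[
 \sqrt{L(1\oplus q)}\ge\sqrt{L(\beta_d)}+\sqrt{L(\rho)}
 =1+\sqrt{L(q)}+E(\beta_d).
\]
Now apply Theorem~\ref{thm:main}, noting that $\sqrt{1.841}>1.356$.
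\end{proof}

\end{document}
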